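\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of path localization]{A short proof of path localization for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that a directed polymer in a bounded environment with a sufficiently regular density localizes along its path at low temperature. We derive this theorem from the variance formula for independent sums, a union bound, and the Cauchy--Schwarz inequality. The argument needs no density and gives a better tail bound.
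\end{abstract}

\maketitle

\section{Introduction and main result}
Two independent simple random walks meet at a vanishing fraction of times. If both are strongly attracted to the same random potential, the fraction becomes positive. Chatterjee \cite{chatterjee19} proved a quantitative form of this statement, and the purpose of this note is to give an elementary proof of his theorem. We first recall how localization is measured.

\subsection{Path localization}
Let $d\ge 1$, and let $\cp_n$ consist of the $(2d)^n$ nearest-neighbor paths $p=(x_1,\ldots,x_n)$ in $\zz^d$ that start from $x_0=0$. Given a probability measure $\mu$ on $\cp_n$, put
\[
\theta_{k,x} := \mu(\{p: x_k=x\}), \qquad \alpha_k := \sum_x \theta_{k,x}^2.
\]
The following terminology is from \cite{chatterjee19}.
\begin{defn}\label{localdef}
The degree of localization and the expected overlap of $\mu$ are, respectively,
\[
\ell(\mu) := \max_{p\in \cp_n}\frac1n\sum_{k=1}^n \theta_{k,x_k}, \qquad \rho(\mu) := \frac1n\sum_{k=1}^n \alpha_k.
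\]
A sequence of random measures $\mu_n$ on $\cp_n$ exhibits path localization if the random variables $1/\ell(\mu_n)$ are tight.
\end{defn}
Thus $\ell(\mu)$ is the expected fraction of time that a sample from $\mu$ spends on the best fixed path, and $\rho(\mu)$ is the expected fraction of time that two independent samples spend together. We always have
\begin{equation}\label{trivial}
\frac{1}{2dn}\le \rho(\mu)\le \ell(\mu).
\end{equation}
The first inequality holds because $x_1$ takes only $2d$ values, so that $\alpha_1\ge 1/(2d)$. The second holds because replacing the maximum in $\ell(\mu)$ by the $\mu$-average gives $\rho(\mu)$.

\subsection{Directed polymers in random environment}
The environment is a family $(\omega_{k,x})_{k\ge1,\,x\in\zz^d}$ of independent copies of a real random variable $\omega$ with law $\nu$. The symbols $\pp$ and $\ee$ always refer to the environment. At inverse temperature $\beta\ge 0$, the polymer measure on $\cp_n$ is
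\[
\mu_{\beta,n}(p) := \frac{e^{\beta H(p)}}{Z}, \qquad H(p) := \sum_{k=1}^n\omega_{k,x_k}, \qquad Z := \sum_{p\in\cp_n} e^{\beta H(p)}.
\]
The model goes back to Huse and Henley \cite{husehenley85}, and \cite{comets17} is a general reference. For localization of the endpoint, see \cite{carmonahu02, csy03, bc20a}.

For the whole path in a Gaussian environment, integration by parts shows that $\ee(\rho(\mu_{\beta,n}))$ stays away from zero when $\beta$ is large; see Carmona and Hu \cite[Lemma 7.1]{carmonahu02} and Comets \cite[Chapter 6]{comets17}. Localization in the sense of Definition \ref{localdef} is due to Chatterjee \cite[Theorem 1.5]{chatterjee19}. He assumed that $\nu$ has a density $f$ which is positive and differentiable on a bounded interval $(a,b)$ and vanishes elsewhere, and that the function
\[
h(x) = \frac{1}{f(x)}\int_x^b (y-\ee\omega)f(y)\,dy
\]
has a bounded derivative on $(a,b)$. His conclusion is that there are constants $\beta_0$ and $C$, depending on $\nu$ and $d$, for which
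\begin{equation}\label{old}
\pp(\ell(\mu_{\beta,n})\le\delta)\le \pp(\rho(\mu_{\beta,n})\le\delta)\le e^{C\beta}\sqrt{\delta}
\end{equation}
whenever $\beta\ge\beta_0$, $n\ge1$ and $\delta\in(0,1)$. The proof rests on an integration by parts formula and a Poincar\'e inequality for $\nu$. As reported in \cite[Section 1.2]{lswz26}, David adapted this method to certain unbounded laws.

Bates and Chatterjee \cite{bc20b} used the Ornstein--Uhlenbeck flow to treat Gaussian environments, under a condition on the free energy, and Bates \cite{bates21} extended their result to all macroscopic time intervals. Recently Li, Sun, Wei and Zhang \cite{lswz26} proved path localization for general environments in the entire strong disorder phase. Their theorem, which is stated without a rate, covers many cases that are not considered here. They establish a gap between the derivatives of the quenched and annealed free energies. They then reweight each path by a small negative power of its regularized overlap with an independent sample, and control the effect of this weight on the law of the disorder at a visited site.

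\subsection{Result}
Our only assumption is the following.
\begin{equation}\label{assump}
\text{The support of $\nu$ is bounded, and its largest point is not an atom.}
\end{equation}
Every law with a density on a bounded interval satisfies \eqref{assump}. Since $\delta\le\sqrt\delta$ on $(0,1)$, the next theorem contains Chatterjee's bound \eqref{old}.
\begin{thm}\label{mainthm}
Assume \eqref{assump}. There are positive constants $\beta_0$ and $C$, determined by $\nu$ and $d$, such that for all $\beta\ge\beta_0$ and $n\ge1$,
\begin{equation}\label{inverse}
\ee\biggl(\frac{1}{\rho(\mu_{\beta,n})}\biggr)\le e^{C\beta}.
\end{equation}
In particular, for every $\delta>0$,
\begin{equation}\label{tail}
\pp(\ell(\mu_{\beta,n})\le\delta)\le \pp(\rho(\mu_{\beta,n})\le\delta)\le e^{C\beta}\delta,
\end{equation}
and $(\mu_{\beta,n})_{n\ge1}$ exhibits path localization.
\end{thm}

The proof compares the disorder seen by the polymer with the tilted mean
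\begin{equation}\label{udef}
u := \frac{\ee(\omega e^{\beta\omega})}{\ee(e^{\beta\omega})}.
\end{equation}
A small overlap forces the average disorder along the polymer to be near $u$, but for large $\beta$ it is unlikely that any path has such a high average. This principle is not new. The link between the overlap and $u$ is implicit in the Gaussian identity of \cite{carmonahu02}, and it is the guiding idea of \cite[Section 1.3]{lswz26}. From \cite{chatterjee19} we take the conditioning on all time slices but one, the union bound over paths, and the use of a deterministic lower bound on $\rho$ to absorb an exceptional event.

The simplification comes from dividing the deviation from $u$ at time $k$ by $\sqrt{\alpha_k}$. The partition function cancels in this ratio, and the numerator becomes a sum of conditionally independent centered terms. As a result we need no integration by parts, Poincar\'e inequality or splitting into good and bad times, as in \cite{chatterjee19}, and no free energy or reweighting of paths, as in \cite{lswz26}.

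\subsection{Two complements and a conjecture}
A few more lines give two further results, neither of which is used for Theorem \ref{mainthm}. The first says that the lower tail of the overlap is exponentially small in $1/\delta$.
\begin{prop}\label{expprop}
Assume \eqref{assump}, and let $\beta_0$ be as in Theorem \ref{mainthm}. There is a constant $C'$, determined by $\nu$ and $d$, such that for all $\beta\ge\beta_0$, $n\ge1$ and $\delta>0$,
\[
\pp(\rho(\mu_{\beta,n})\le\delta)\le 4\exp(-e^{-C'\beta}/\delta).
\]
\end{prop}
The second allows unbounded environments. Its hypothesis is a classical sufficient condition for strong disorder \cite{csy03}, which reads $\beta>\sqrt{2\log(2d)}$ in the standard Gaussian case.
\begin{prop}\label{unbddprop}
Instead of \eqref{assump}, assume that $\lambda(t):=\log\ee(e^{t\omega})$ is finite for all $t\in\rr$. If $\beta>0$ satisfies $\beta\lambda'(\beta)-\lambda(\beta)>\log(2d)$, then $\sup_n\ee(1/\rho(\mu_{\beta,n}))<\infty$.
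\end{prop}
Chatterjee \cite[Conjecture 1.6]{chatterjee19} also conjectured that at low temperature, $\pp(\rho(\mu_{\beta,n})\ge\delta)\to1$ for some fixed $\delta>0$. Our bounds do not improve as $n$ grows, so they do not settle that conjecture.

\section{Proof}
Assume \eqref{assump}. Adding a constant to the environment leaves $\mu_{\beta,n}$ unchanged, so we may suppose that the largest point of the support of $\nu$ is $0$. Then $-L\le\omega<0$ almost surely, for some $L$ depending only on $\nu$, and the number $u$ from \eqref{udef} lies in $[-L,0]$. From now on, $\theta_{k,x}$, $\alpha_k$ and $\rho$ refer to $\mu_{\beta,n}$. For $1\le k\le n$, define
\[
T_k := \frac{1}{\sqrt{\alpha_k}}\sum_x(\omega_{k,x}-u)\theta_{k,x}.
\]
Here and below, $x$ ranges over the finitely many sites that a path can occupy at time $k$. The first lemma bounds $T_k$ uniformly in $k$ and $n$.

\begin{lmm}\label{slicelmm}
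For all $\beta\ge0$ and $1\le k\le n$, we have $\ee(T_k^2)\le L^2e^{2\beta L}$.
\end{lmm}
\begin{proof}
We can write $\theta_{k,x}=z_xe^{\beta\omega_{k,x}}/Z$, where
\[
z_x := \sum_{p:\,x_k=x}\exp\biggl(\beta\sum_{j\ne k}\omega_{j,x_j}\biggr).
\]
Let $c_x:=z_x/(\sum_y z_y^2)^{1/2}$ and $Y_x:=(\omega_{k,x}-u)e^{\beta\omega_{k,x}}$. Then $\sum_xc_x^2=1$, and cancelling common factors gives
\begin{equation}\label{key}
T_k^2=\frac{(\sum_xc_xY_x)^2}{\sum_xc_x^2e^{2\beta\omega_{k,x}}}\le e^{2\beta L}\biggl(\sum_xc_xY_x\biggr)^2.
\end{equation}
The $Y_x$ are independent, satisfy $|Y_x|\le L$, and have mean zero by \eqref{udef}. The vector $(c_x)$ is independent of $(Y_x)$, because it does not involve the environment at time $k$. Hence $\ee((\sum_xc_xY_x)^2)=\sum_x\ee(c_x^2)\ee(Y_x^2)\le L^2$.
\end{proof}

The second lemma says that at low temperature, with high probability, the average disorder along every path falls short of $u$.

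\begin{lmm}\label{pathlmm}
There are $\kappa>0$ and $\beta_0\ge1$, determined by $\nu$ and $d$, such that for all $\beta\ge\beta_0$ and $n\ge1$, the event
\[
G:=\{H(p)\le n(u-\kappa)\textup{ for all }p\in\cp_n\}
\]
satisfies $\pp(G^c)\le e^{-n}$.
\end{lmm}
\begin{proof}
Since $\omega<0$ almost surely, we can fix $s>0$ with $2d\,\ee(e^{s\omega})\le e^{-2}$. Let $\kappa:=1/(2s)$. The number $u+\kappa$ has the same sign as $\ee((\omega+\kappa)e^{\beta(\omega+\kappa)})$. This expectation tends to $+\infty$ with $\beta$, because the integrand is at least $-L$ and tends to $+\infty$ on the event $\{\omega>-\kappa\}$, which has positive probability. So there is $\beta_0\ge1$ such that $u-\kappa\ge-2\kappa=-1/s$ for all $\beta\ge\beta_0$. For such $\beta$, Markov's inequality gives
\[
\pp(G^c)\le\sum_{p\in\cp_n}\pp(sH(p)>-n)\le (2d)^ne^n(\ee(e^{s\omega}))^n\le e^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
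On the event $G$,
\[
\frac1n\sum_{k=1}^n\sqrt{\alpha_k}\,T_k=\sum_{p\in\cp_n}\mu_{\beta,n}(p)\biggl(\frac{H(p)}{n}-u\biggr)\le-\kappa.
\]
Squaring and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
\frac{\kappa^2}{\rho}\le\frac1n\sum_{k=1}^nT_k^2\quad\text{on }G.
\end{equation}
On $G^c$ we use the bound $1/\rho\le2dn$ from \eqref{trivial}. For $\beta\ge\beta_0$, the two lemmas now give
\[
\ee(1/\rho)\le\kappa^{-2}L^2e^{2\beta L}+2dne^{-n}\le(\kappa^{-2}L^2+d)e^{2\beta L}.
\]
As $\beta\ge1$, this proves \eqref{inverse} with $C=2L+\log(\kappa^{-2}L^2+d)$. Markov's inequality and \eqref{trivial} then give \eqref{tail}.
\end{proof}

The main theorem is proved, and we turn to the two complements.

\begin{proof}[Proof of Proposition \ref{expprop}]
Hoeffding's inequality \cite[Theorem 2]{hoeffding63} says that for independent centered $Y_x$ with $|Y_x|\le L$, and constants $c_x$ with $\sum_xc_x^2=1$,
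\[
\pp\biggl(\Bigl|\sum_xc_xY_x\Bigr|\ge t\biggr)\le2e^{-t^2/(2L^2)}\quad\text{for all }t>0.
\]
Apply this in \eqref{key}, conditionally on $(c_x)$. With $M:=4L^2e^{2\beta L}$, we get $\pp(T_k^2/M\ge v)\le2e^{-2v}$ for all $v>0$, and therefore
\[
\ee(e^{T_k^2/M})\le1+\int_0^\infty e^v\cdot 2e^{-2v}\,dv=3.
\]
By \eqref{cs} and the convexity of the exponential, $\ee(e^{\kappa^2/(M\rho)}1_G)\le3$. By \eqref{trivial}, the event $\{\rho\le\delta\}$ is empty unless $n\ge1/(2d\delta)$. In that case Markov's inequality and Lemma \ref{pathlmm} give
\[
\pp(\rho\le\delta)\le3e^{-\kappa^2/(M\delta)}+e^{-1/(2d\delta)}.
\]
It remains to choose $C'$ so that $e^{C'\beta}\ge\max\{M/\kappa^2,2d\}$ for all $\beta\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unbddprop}]
We keep the definitions of $T_k$, $c_x$ and $Y_x$, with $u=\lambda'(\beta)$, and supply substitutes for the two lemmas. Let $V_x:=e^{-2\beta\omega_{k,x}}$. The equality in \eqref{key} is still valid, so Jensen's inequality for $t\mapsto1/t$ gives
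\[
T_k^2\le\biggl(\sum_xc_xY_x\biggr)^2\sum_yc_y^2V_y=\sum_{x,x',y}c_xc_{x'}c_y^2\,Y_xY_{x'}V_y.
\]
If $x\ne x'$, then at least one of these two sites differs from $y$, and the term has mean zero. Hence $\ee(T_k^2)\le K$, where $K:=\max\{\ee(Y_x^2V_x),\ee(Y_x^2)\ee(V_x)\}$ is finite and depends only on $\nu$ and $\beta$.

Next, define $\kappa>0$ by $2\beta\kappa=\beta u-\lambda(\beta)-\log(2d)$, and define $G$ as before with this $\kappa$. By a union bound and Markov's inequality,
\[
\pp(G^c)\le(2d)^ne^{n\lambda(\beta)}e^{-n\beta(u-\kappa)}=e^{-n\beta\kappa}.
\]
The derivation of \eqref{cs} is unchanged. Thus $\ee(1/\rho)\le K/\kappa^2+2dne^{-n\beta\kappa}$, which is bounded in $n$.
\end{proof}

\end{document}
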